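\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\Gn}{\mathbb G_n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\wto}{\rightsquigarrow}
\newcommand{\fto}{\rightsquigarrow_{*}}
\DeclareMathOperator{\Var}{Var}

\title{The Root-$n$ Bernstein--von Mises Conjecture\\ for Nonparametric Fiducial Distributions}
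\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cui, Hannig and Kosorok constructed a nonparametric generalized fiducial distribution (GFD) for censored data. They proved a Bernstein--von Mises (BvM) theorem when all censoring intervals have length $o(n^{-2})$, and conjectured that one holds whenever the nonparametric maximum likelihood estimator (NPMLE) converges at rate $\sqrt n$. We disprove this conjecture, and prove it for the classical root-$n$ schemes. Both results come from writing the GFD as the likelihood times an explicit Jacobian. If failure times are observed exactly with probability bounded away from zero, the Jacobian is negligible and a functional BvM theorem holds. This covers doubly censored and partly interval-censored data. If there are no exact observations and the visit times have a density, the Jacobian shifts the GFD of a smooth functional by an explicit multiple of $n^{-1/2}$. We exhibit a design in which the NPMLE converges at rate $\sqrt n$ to a Gaussian process on a whole interval, while the limiting coverage of fiducial intervals can be arbitrarily close to zero. A half-sample correction removes the shift.
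\end{abstract}

\section{Introduction}\label{s:intro}

Choosing a prior is especially hard when the unknown is an entire distribution function. Generalized fiducial inference \citep{hannig2016} avoids the choice by inverting the equation that generated the data. \citet{cui2019} used it for right-censored survival times. \citet{cui2024} then gave one construction for all types of interval censoring. It has no tuning parameters, and in their simulations it produced short intervals with good coverage.

The usual frequentist justification of such a method is a Bernstein--von Mises (BvM) theorem. Let $F_0$ be the true distribution function, $\widehat F$ the nonparametric maximum likelihood estimator (NPMLE), and $F$ a draw from the generalized fiducial distribution (GFD). The BvM property says that $\sqrt n(F-\widehat F)$, given the data, has the same Gaussian limit as $\sqrt n(\widehat F-F_0)$. \citet{cui2024} proved a theorem of this type under the condition that the longest censoring interval has length $o_P(n^{-2})$, so that the data are essentially uncensored. They conjectured that a BvM theorem holds whenever the NPMLE converges at rate $\sqrt n$ (Section~3.2 of the arXiv version). Beyond their condition and the right-censored case, we know of no earlier root-$n$ result for this GFD.

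This paper settles the conjecture. It is true when every failure time has a chance, bounded away from zero, of being observed exactly (Theorem~\ref{thm:exact}). It is also true when the visits lie on a fixed finite grid. It is false in general. Under interval censoring with continuously distributed visits, the GFD of a smooth functional has a Gaussian limit with the efficient variance, but its center is displaced by $b/\sqrt n$ for a constant $b$ that we compute (Theorem~\ref{thm:shift}). The displacement can spread to a whole interval on which the NPMLE is a root-$n$ consistent process (Theorem~\ref{thm:counter}).

Our starting point is the idea behind the parametric BvM theorem of \citet{borgert2024}. They read a GFD as a posterior whose prior is a data-dependent Jacobian. They require this prior to be flat near the truth, and they spend part of the likelihood to control it elsewhere. Here the Jacobian belongs to a model of random and growing dimension, and whether it is flat is exactly what decides the conjecture. Section~\ref{s:background} reviews earlier work and derives the Jacobian. Section~\ref{s:main} gives the theorems and the counterexample, and Section~\ref{s:examples} treats two standard censoring schemes. The longer proofs are in the Supplementary Material that follows Section~\ref{s:examples}.

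\section{Background}\label{s:background}

\subsection{Bernstein--von Mises results}

For finite-dimensional parameters, \citet{borgert2024} established the fiducial BvM property under local asymptotic normality. Recent parametric developments include \citet{flury2026} and \citet{thomas2026}. In infinite-dimensional models the prior need not wash out. A posterior for a smooth functional can be asymptotically normal around the wrong center if the prior changes appreciably along the least favorable direction; see \citet{castillo2012}, \citet{rivoirard2012} and \citet{castillo2015}. We find the same phenomenon in a procedure for which no prior was chosen.

The NPMLE for censored data goes back to \citet{turnbull1976}. It converges at rate $\sqrt n$, as a process, for doubly censored data \citep{chang1990,gu1993} and for partly interval-censored data \citep{huang1999}. Without exact observations its pointwise rate is typically $n^{1/3}$ \citep{groeneboom1992}, but smooth functionals of it are root-$n$ consistent and efficient \citep{huang1995,geskus1999}. Our statements about the NPMLE are versions of these known results. We reprove them because they come out of the same expansions as the fiducial statements, which are the new part.

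\subsection{Mechanics of fiducial inference for censored data}

The $i$th observation is a set $I_i$ known to contain the failure time $T_i$. It is either an interval $(L_i,R_i]$ with $0\le L_i<R_i\le\infty$, or the singleton $\{T_i\}$. For a singleton we put $R_i=T_i$ and read $F(L_i)$ as $F(T_i-)$. Distribution functions live on $(0,\infty]$, so mass at infinity is allowed. For any function $H$ we write $H(I)=H(R)-H(L)$. An NPMLE is any maximizer $\widehat F$ of $\prod_iF(I_i)$.

The data generating equation is $T_i=F^{-1}(U_i)$ with independent uniform $U_i$. Write $I_i\prec I_j$ if every point of $I_i$ is smaller than every point of $I_j$. Some $F$ reproduces the data from $u$ when $u$ belongs to
\[
\mathcal U=\{u\in(0,1)^n:\ u_i<u_j\text{ whenever }I_i\prec I_j\}.
\]
\citet{cui2024} draw $U$ uniformly from $\mathcal U$. All compatible distribution functions then lie between the \emph{fiducial bounds}
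\[
F^L(t)=\max\{U_i:I_i\subset(0,t]\},\qquad F^U(t)=\min\{U_i:I_i\subset(t,\infty]\},\qquad 0<t<\infty,
\]
where $\max\emptyset=0$ and $\min\emptyset=1$. Both bounds are set to $0$ at $t=0$ and to $1$ at $t=\infty$. (They use the right-continuous version of $F^U$, which differs from ours only at observed endpoints.)

Let $S=\{i:R_i<\infty,\ U_i=F^L(R_i)\}$ index the jumps of $F^L$. Call a pair $(s,u_s)$ \emph{admissible} if the $R_i$, $i\in s$, are finite and distinct, and the heights $u_i\in(0,1)$, $i\in s$, increase with $R_i$. Such a pair defines a step function $F$ that jumps to $u_i$ at $R_i$. Let $Z_n$ be the volume of $\mathcal U$.

\begin{proposition}\label{prop:jac}
For every data set the following hold.
\begin{enumerate}
\item[(i)] On admissible pairs, $(S,U_S)$ has density
\begin{equation}\label{eq:density}
\frac1{Z_n}\prod_{i\notin s}F(I_i)=\frac1{Z_n}\Big\{\prod_{i=1}^nF(I_i)\Big\}J(s,F),\qquad J(s,F)=\prod_{i\in s}\frac1{F(I_i)},
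\end{equation}
with respect to counting measure in $s$ and Lebesgue measure in $u_s$.
\item[(ii)] Given $(S,U_S)$, the $U_i$ with $i\notin S$ are independent and uniform on $(F^L(L_i),F^L(R_i))$.
\item[(iii)] The order statistics of $U$ are distributed as those of $n$ independent uniform variables.
\end{enumerate}
\end{proposition}

\begin{proof}
Ignore ties among the coordinates, and fix an admissible pair. If $U\in\mathcal U$ and $(S,U_S)=(s,u_s)$, then $F^L=F$ and $F(L_i)<U_i<F(R_i)$ for $i\notin s$. Conversely, suppose $U_s=u_s$ and these inequalities hold. Then $F^L=F$ and $S=s$. Also $I_j\prec I_i$ gives $U_j\le F(R_j)\le F(L_i)<U_i$, so $U\in\mathcal U$. The remaining coordinates thus range over a box, which proves (i) and (ii). For (iii), note that $\mathcal U$ is a union of simplices, each obtained by permuting the coordinates of $\{u_1<\dots<u_n\}$; compare \citet{stanley1986}.
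\end{proof}

\begin{example}[One common visit]
Suppose that everyone is examined once, at time $t$, and that $N\ge1$ subjects have failed. Then $S$ is one of these $N$ subjects, and $J=1/x$ with $x=F^L(t)$. Formula \eqref{eq:density} gives the density $x^{N-1}(1-x)^{n-N}$ up to a constant. This is the binomial likelihood times the prior $1/x$, whose effect vanishes as $n$ grows.
\end{example}

\section{Bernstein--von Mises theorems under censoring}\label{s:main}

\subsection{Motivation}

By \eqref{eq:density}, the GFD is a posterior. Its prior is $J$ times Lebesgue measure on the heights of the jumps. To see whether this prior is locally flat, take a smooth $A$ with $A(0)=A(1)=0$ and replace $F$ by $F+n^{-1/2}A\circ F$. Paths of this form are familiar from the analysis of current status data \citep{murphy2000}. Put
\begin{equation}\label{eq:ell}
\ell_F(I)=\int_0^1A'\big(F(L)+yF(I)\big)\,dy ,
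\end{equation}
so that $F(I)\ell_F(I)=(A\circ F)(I)$. The likelihood is multiplied by $\prod_i\{1+n^{-1/2}\ell_F(I_i)\}$. To first order, the logarithm of the prior changes by
\begin{equation}\label{eq:Bn}
B_n=\frac1{\sqrt n}\sum_{i\in S}\big\{A'(F(R_i))-\ell_F(I_i)\big\}.
\end{equation}
Exact observations contribute almost nothing to $B_n$. What matters is how many \emph{censored} observations create a jump.

When exact observations are spread over the line, they leave room for only $O_P(\log n)$ such jumps, and the prior is flat. When there are none, the number of ways to place $m$ jumps is of order $n^m/m!$, and their heights fill a volume $1/m!$. The product is largest for $m$ of order $\sqrt n$. This is precisely the order at which $B_n$ has a nonzero limit.

\subsection{Problem setup and regularity conditions}

Let $T$ have a distribution function $F_0$ that is continuous and strictly increasing on $[0,\infty)$, with $F_0(0)=0$. Independently of $T$, each subject has a random \emph{schedule}. This is a partition of $(0,\infty]$ into at most $K$ cells $(l,r]$, each of which is either \emph{watched} or not. We observe $I=\{T\}$ if $T$ falls in a watched cell. Otherwise $I$ is the cell containing $T$. Subjects are independent and identically distributed, and $K$ is fixed.

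Let $\pi(t)$ be the probability that $t$ lies in a watched cell. Let $\mu$ be the expected counting measure of the unwatched cells, a finite measure on the set of intervals. Then
\begin{equation}\label{eq:car}
\pi(t)+\mu\{I:t\in I\}=1,\qquad 0<t\le\infty .
\end{equation}
The law $P$ of an observation is $\pi(t)F_0(dt)$ on singletons and $F_0(I)\mu(dI)$ on intervals. The endpoints of cells in $(0,\infty)$ are called \emph{visits}, and $G$ is their expected counting measure.

We write $\Pn$ for the empirical measure, $\Gn=\sqrt n(\Pn-P)$, and $P^*,E^*$ for probability and expectation given the data. The symbols $o_P$ and $O_P$ refer to the joint law of the data and $U$. Weak convergence is denoted by $\wto$. We write $X_n\fto X$ if the bounded Lipschitz distance between the $P^*$-law of $X_n$ and the law of $X$ tends to zero in probability. An unmarked norm is the supremum norm.

\subsection{Main results}

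The first assumption is used throughout. The other two describe the two regimes.

\begin{assumption}[Separation]\label{as:sep}
There is $\eta>0$ such that $F_0(I)\ge\eta$ for $\mu$-almost every $I$.
\end{assumption}

\begin{assumption}[Exact observations]\label{as:exact}
We have $\pi_0=\inf_t\pi(t)>0$. Outside a finite set $\cA$, the measure $G$ has a bounded density with respect to $F_0$.
\end{assumption}

\begin{assumption}[No exact observations]\label{as:none}
No cell is watched. The measure $G$ has a continuous positive density $g$ on an interval $[\sigma,\tau]\subset(0,\infty)$. The rest of its mass consists of a finite, possibly empty, set $\cA$ of atoms outside $[\sigma,\tau]$. On $[\sigma,\tau]$, $F_0$ has a continuous positive density $f$.
\end{assumption}

\begin{theorem}\label{thm:exact}
Under Assumptions \ref{as:sep} and \ref{as:exact}, there is a centered Gaussian process $\mathbb X$ with continuous paths such that, in $\ell^\infty[0,\infty]$,
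\[
\sqrt n(\widehat F-F_0)\wto\mathbb X\qquad\text{and}\qquad\sqrt n(F^L-\widehat F)\fto\mathbb X .
\]
Moreover, $\norm{F^U-F^L}=o_P(n^{-1/2})$.
\end{theorem}

For the second regime, fix $A\in C^2[0,1]$ with $A(0)=A(1)=0$. Let $\ell_0=\ell_{F_0}$ be given by \eqref{eq:ell}, and set
\[
\psi(F)=\int F(I)\,\ell_0(I)\,\mu(dI),\qquad v^2=P\ell_0^2 .
\]
The linear functional $\psi(F)$ is the mean of the score $\ell_0$ when the true distribution is $F$, and $\psi(F_0)=0$. Hence $\ell_0$ is its efficient influence function and $v^2$ is the efficiency bound. In applications one starts from a functional of interest and solves for $A$.

\begin{theorem}\label{thm:shift}
Under Assumptions \ref{as:sep} and \ref{as:none}, $\sqrt n\,\psi(\widehat F)=\Gn\ell_0+o_P(1)\wto N(0,v^2)$, whereas
\[
\sqrt n\{\psi(F^L)-\psi(\widehat F)\}\fto N(b_L,v^2),\qquad
\sqrt n\{\psi(F^U)-\psi(\widehat F)\}\fto N(b_U,v^2).
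\]
The shifts are
\begin{align*}
b_L&=\int_{\{R\in[\sigma,\tau]\}}\sqrt{f(R)/g(R)}\,\big\{A'(F_0(R))-\ell_0(I)\big\}\,\mu(dI),\\
b_U&=\int_{\{L\in[\sigma,\tau]\}}\sqrt{f(L)/g(L)}\,\big\{A'(F_0(L))-\ell_0(I)\big\}\,\mu(dI).
\end{align*}
If instead all visits lie in the finite set $\cA$, the same conclusions hold with $b_L=b_U=0$.
\end{theorem}

The proofs are in Sections~\ref{app:exact} and~\ref{app:shift}. Theorem~\ref{thm:shift} gives a necessary and sufficient condition: $\psi(F^L)$ has the BvM property if and only if $b_L=0$. When all visits lie in $\cA$, the form $\int H(I)^2F_0(I)^{-1}d\mu$ is positive definite in $(H(t))_{t\in\cA}$, by \eqref{eq:G} below. Every linear combination of the $F(t)-F_0(t)$, $t\in\cA$, is then of the form $\psi(F)$, so the conjecture holds on a finite grid.

Separation is a standard simplification in interval censoring, and we have not tried to remove it. The theorems concern root-$n$ quantities only. They do not describe the GFD at a point where the NPMLE converges at the cube-root rate.

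The shift can be estimated without knowing $A$, $f$ or $g$, by the half-sample device of \citet{quenouille1949}.

\begin{corollary}\label{cor:jack}
In the setting of Theorem~\ref{thm:shift}, let $\theta$ be a functional with $\theta(F)-\theta(F_0)=\psi(F)$. Let $m$, $m'$ and $m''$ be the fiducial medians of $\theta(F^L)$ computed from the full sample and from its two halves. Put $c_n=\{(m'+m'')/2-m\}/(\sqrt2-1)$. Then
\[
\sqrt n\{\theta(F^L)-c_n-\theta(\widehat F)\}\fto N(0,v^2).
\]
\end{corollary}

\begin{proof}
Theorem~\ref{thm:shift} gives $\sqrt n\{m-\theta(F_0)\}=\Gn\ell_0+b_L+o_P(1)$. Applied to each half, it gives $\sqrt n\{(m'+m'')/2-\theta(F_0)\}=\Gn\ell_0+\sqrt2\,b_L+o_P(1)$. Thus $\sqrt n\,c_n\to b_L$ in probability.
\end{proof}

\subsection{A counterexample to the conjecture}\label{ss:counter}

Fix $0<t_*<\sigma<\tau<\infty$ and $0<\rho<1$. With probability $\rho$, a subject is watched on $(0,t_*]$. Independently, every subject is examined once at a time with continuous positive density $g$ on $[\sigma,\tau]$. Let $F_0$ have a continuous positive density $f$ on $[\sigma,\tau]$. Put $x_*=F_0(t_*)$, $H_0=F_0/x_*$, and $Q(x)=\rho(1-x_*)x+(1-\rho)(x-x_*)$. Define $v>0$ and $b<0$ by
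\[
\frac1{v^2}=\frac\rho{x_*}+\rho\int_\sigma^\tau\frac{1-\rho+\rho F_0}{Q(F_0)}\,g\,dt,\qquad
b=-v^2\rho(1-\rho)x_*\int_\sigma^\tau\frac{1-F_0}{Q(F_0)^2}\sqrt{fg}\,dt .
\]
Let $\mathbb X=v\xi H_0+(x_*/\rho)^{1/2}\,\mathbb B\circ H_0$, where $\xi$ is standard normal and $\mathbb B$ is an independent Brownian bridge.

\begin{theorem}\label{thm:counter}
In this design, in $\ell^\infty[0,t_*]$,
\[
\sqrt n(\widehat F-F_0)\wto\mathbb X,\qquad\text{but}\qquad\sqrt n(F^L-\widehat F)\fto\mathbb X+bH_0 .
\]
Moreover, $\sup_{t\le t_*}\{F^U(t)-F^L(t)\}=o_P(n^{-1/2})$.
\end{theorem}

\begin{proof}
\emph{The reduced data.} Replace each of the $N$ exact observations by the interval $(0,t_*]$. The reduced model satisfies Assumptions \ref{as:sep} and \ref{as:none} with $\cA=\{t_*\}$. The measure $\mu$ gives mass $\rho$ to $(0,t_*]$. It gives densities $\rho g(t)$, $(1-\rho)g(t)$ and $g(t)$ to the intervals $(t_*,t]$, $(0,t]$ and $(t,\infty]$. Take
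\[
A(x)=\rho v^2x(1-x)/Q(x),\qquad x_*\le x\le1,
\]
and extend it to a $C^2$ function with $A(0)=0$. Then $A(x_*)=v^2$, and direct calculation gives
\begin{equation}\label{eq:balance}
\rho\,\frac{A(x_*)-A(x)}{x-x_*}=(1-\rho)\frac{A(x)}x+\frac{A(x)}{1-x}=\rho v^2\,\frac{1-\rho+\rho x}{Q(x)} .
\end{equation}
Let $H$ be a bounded function that vanishes at $0$ and $\infty$, and expand $\int H(I)\ell_0\,d\mu$. By the first equality in \eqref{eq:balance}, the coefficient of $H(t)$ vanishes for $t\in[\sigma,\tau]$. By the second equality and the definition of $v$, the coefficient of $H(t_*)$ is one. Taking $H=F-F_0$ shows that $\psi(F)=F(t_*)-x_*$. Taking $H=A\circ F_0$ shows that $P\ell_0^2=v^2$.

Using \eqref{eq:balance} again, both shifts are equal to
\[
\int_\sigma^\tau\Big\{A'(F_0)+\frac{A(F_0)}{1-F_0}\Big\}\sqrt{fg}\,dt .
\]
This is $b$, because $A'(x)+A(x)/(1-x)=-\rho(1-\rho)v^2x_*(1-x)/Q(x)^2$. Theorem~\ref{thm:shift} therefore gives, for the reduced data,
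\[
\sqrt n\{\widehat F(t_*)-x_*\}\wto N(0,v^2),\qquad\sqrt n\{F^L(t_*)-\widehat F(t_*)\}\fto N(b,v^2).
\]
The larger variable $F^U(t_*)$ has the same limit as $F^L(t_*)$, so their difference is $o_P(n^{-1/2})$.

\emph{The full data.} Let $H_n$ be the empirical distribution function of the exact times. Given the reduced data, these times are independent draws from $H_0$, and $N/n\to\rho x_*$. No censored observation has an endpoint in $(0,t_*)$, so the likelihood factorizes. Thus $\widehat F=\widehat F(t_*)H_n$ on $[0,t_*]$, with $\widehat F(t_*)$ an NPMLE for the reduced data. Donsker's theorem gives the first limit.

In the reduced GFD, the $N$ coordinates belonging to $(0,t_*]$ are exchangeable and are constrained only from above. Restoring the exact times merely sorts these coordinates. So $F^L(t_*)$ and $F^U(t_*)$ keep their joint law, and
\[
F^L(t)=F^L(t_*)\,V_{NH_n(t)},\qquad t\le t_* .
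\]
Here $V_0=0$, $V_N=1$, and $V_1<\dots<V_{N-1}$ are uniform order statistics independent of $F^L(t_*)$. Convergence of the uniform quantile process gives the second limit. Finally, $F^U(t)-F^L(t)$ is at most the larger of $F^U(t_*)-F^L(t_*)$ and the maximal spacing of the $V_k$, which is $O_P(n^{-1}\log n)$.
\end{proof}

Fix $t\in(0,t_*]$, and let $z$ be the upper $\alpha/2$ quantile of the standard normal distribution $\Phi$. Consider an equal-tailed fiducial interval for $F_0(t)$. It may be built from $F^L$, from $F^U$, from any interpolation of the two, or conservatively from both. In every case its coverage tends to
\[
\Phi(z-\beta_t)-\Phi(-z-\beta_t)<1-\alpha,\qquad\beta_t=bH_0(t)/\{\Var\mathbb X(t)\}^{1/2}.
\]
The loss can be almost total. Take $F_0(t)=t$ on $[0,3/4]$, $t_*=1/2$, and $g$ uniform on $[1/2+\rho,3/4]$, with $\rho<1/8$. On this interval $Q(x)$ is within a factor of two of $x-1/2$. Hence $v^{-2}\asymp\rho\log(1/\rho)$ and $|b|\asymp v^2$. As $t\uparrow t_*$ we have $|\beta_t|\to|b|/v$, which is of order $\{\rho\log(1/\rho)\}^{-1/2}$ and is unbounded as $\rho\to0$.

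\section{Examples}\label{s:examples}

We close with one familiar censoring scheme from each regime.

\begin{example}[Double censoring]
Each subject is watched on a random window $(C_1,C_2]\subset(\sigma,\tau]$, where $0<\sigma<\tau<\infty$. Suppose that $\inf_{\sigma<t\le\tau}P(C_1<t\le C_2)>0$. Suppose also that $C_1$ and $C_2$ have bounded densities with respect to $F_0$, apart from finitely many atoms. The first condition forces $P(C_1=\sigma)>0$ and $P(C_2=\tau)>0$.

Declare $(0,\sigma]$ and $(\tau,\infty]$ to be watched whenever they are cells. As in the proof of Theorem~\ref{thm:counter}, this only sorts exchangeable coordinates of $U$ and factorizes the likelihood. It changes neither the NPMLE nor the law of the fiducial bounds on $[\sigma,\tau]$. The modified scheme satisfies Assumption~\ref{as:exact}, and Assumption~\ref{as:sep} holds with $\eta=\min\{F_0(\sigma),1-F_0(\tau)\}$. So the functional BvM theorem holds on $[\sigma,\tau]$. Partly interval-censored data, in which a subject is watched throughout with a fixed positive probability, fall under Theorem~\ref{thm:exact} directly when the visits are separated and satisfy the density bound.
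\end{example}

\begin{example}[Current status data]
Each subject is examined once, at a time with density $g$ on $[\sigma,\tau]$. Consider $\theta(F)=\int_\sigma^\tau\kappa F\,dt$. Assume that $\kappa$, $g$ and $F_0$ are twice continuously differentiable on $[\sigma,\tau]$, with $f,g>0$. Put $h=\kappa F_0(1-F_0)/g$, and choose $A$ with $A\circ F_0=h$ on $[\sigma,\tau]$. Then $\psi(F)=\theta(F)-\theta(F_0)$, and
\[
v^2=\int_\sigma^\tau\kappa h\,dt,\qquad
b_L=\int_\sigma^\tau\Big(\frac{h'}f-\frac h{F_0}\Big)\sqrt{fg}\,dt,\qquad
b_U=\int_\sigma^\tau\Big(\frac{h'}f+\frac h{1-F_0}\Big)\sqrt{fg}\,dt .
\]
The difference is $b_U-b_L=\int\kappa\sqrt{f/g}\,dt$. If $\kappa>0$, the two fiducial bounds therefore cannot both have the BvM property.

For instance, let $F_0(t)=t$ on $[0,3/4]$, let $g$ be uniform on $[1/4,3/4]$, and let $\kappa=1$. Then $v^2=11/192$ and $b_U=-b_L=1/\sqrt{32}$, which is about $0.74v$. The conservative $95\%$ interval has limiting coverage of about $99.3\%$ and is about $38\%$ longer than an efficient interval. Corollary~\ref{cor:jack} restores both the nominal level and the efficient length.
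\end{example}

\appendix
\section*{Supplementary Material}

Throughout, $\Delta=F-F_0$ for the distribution function $F$ under discussion. Constants $C$ do not depend on $n$ and may change from line to line.

\section{Preliminaries}\label{app:prelim}

We use two results from \citet{vw1996}. Uniformly bounded monotone functions form a Donsker class (their Theorem 2.7.5). A Lipschitz function of finitely many uniformly bounded Donsker classes is Donsker (their Theorem 2.10.6). Every class called Donsker below is built in this way from monotone functions of $L$ and $R$. For such a class, $\Gn$ is uniformly $O_P(1)$, and it is uniformly $o_P(1)$ on differences whose $L_2(P)$ norm tends to zero.

For a bounded measurable function $a$ on $[0,1]$, define
\[
M_n(a)=\frac1{\sqrt n}\sum_{i=1}^n\Big\{E^*[a(U_i)\mid S,U_S]-\int_0^1a\Big\}.
\]
Let $S^\circ$ be the set of censored observations in $S$. Almost surely, every exact observation belongs to $S$: no other $R_j$ equals $T_i$, so \eqref{eq:density} vanishes unless $i\in s$.

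\begin{lemma}\label{lem:clt}
Let Assumption~\ref{as:sep} hold, and let $F=F^L$. Suppose that $|S^\circ|=o_P(n)$ and that the sum of $|\Delta(L_i)|+|\Delta(R_i)|$ over the censored observations is $o_P(n)$. Then
\[
M_n(a)\fto N\big(0,\Var E[a(F_0(T))\mid I]\big).
\]
\end{lemma}

\begin{proof}
Put $X_n=n^{-1/2}\sum_i\{a(U_i)-\int a\}$. This is a symmetric function of $U$. By Proposition~\ref{prop:jac}(iii), its law does not depend on the data, and $E^*e^{\mathrm i\lambda X_n}\to\exp\{-\lambda^2\Var a(F_0(T))/2\}$.

By Proposition~\ref{prop:jac}(ii), given $(S,U_S)$, the difference $X_n-M_n(a)$ is a sum of independent centered terms bounded by $2\norm a/\sqrt n$. Its conditional variance is
\[
q_n=\frac1n\sum_{i\notin S}q\big(F(L_i),F(R_i)\big),
\]
where $q(x,y)$ is the variance of $a$ under the uniform law on $(x,y)$. The function $q$ is bounded, and it is uniformly continuous on $\{y-x\ge\eta/2\}$. The hypotheses and the law of large numbers give $q_n\to\bar q=E\Var(a(F_0(T))\mid I)$ in probability. Therefore
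\[
E^*\big[e^{\mathrm i\lambda(X_n-M_n(a))}\mid S,U_S\big]=e^{-\lambda^2\bar q/2}+o_P(1).
\]
Since $M_n(a)$ is a function of $(S,U_S)$, bounded convergence gives
\[
E^*e^{\mathrm i\lambda M_n(a)}=e^{\lambda^2\bar q/2}E^*e^{\mathrm i\lambda X_n}+o_P(1)
\]
for every $\lambda$. The law of total variance identifies the limit.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{app:exact}

\emph{Step 1: few censored observations create jumps.} Put $c=\pi_0\eta/4$. With probability tending to one, the data have the following two properties.
\begin{enumerate}
\item[(a)] Every interval of $F_0$-mass at least $\eta$ contains at least $2cn$ exact times.
\item[(b)] The exact times cut $(0,\infty]$ into gaps of $F_0$-mass at most $Cn^{-1}\log n$. Each gap contains at most $C\log n$ finite right endpoints $R_i\notin\cA$ of censored observations.
\end{enumerate}
Property (a) follows from the Glivenko--Cantelli theorem. For (b), cut the line into pieces with $F_0$-mass between $2\log n/(\pi_0n)$ and twice that amount. Each piece contains an exact time with probability at least $1-n^{-2}$. The number of endpoints in a piece is controlled by a Chernoff bound and the density bound in Assumption~\ref{as:exact}.

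By Proposition~\ref{prop:jac}(iii), with probability tending to one, any $2cn$ coordinates of $U$ have range at least $c$. Together with (a), this shows that $F^L$ belongs to
\[
\mathcal F=\{F:\ F(I)\ge c\text{ for every interval }I\text{ with }F_0(I)\ge\eta\}.
\]

At most $|\cA|$ members of $S^\circ$ have $R_i\in\cA$. Consider any other censored $i$ with $R_i<\infty$. Let $x_i$ and $y_i$ be the $U$-values of the exact observations just before and just after $R_i$, taken to be $0$ and $1$ if these do not exist. Then $i\in S$ forces $x_i<U_i<y_i$. Given the other coordinates, $U_i$ is uniform on an interval that contains the $U$-values of all exact times in $I_i$. Let $E_i$ be the event that those values have range at least $c$. It does not involve $U_i$, so
\[
P^*(\{i\in S\}\cap E_i)\le E^*(y_i-x_i)/c .
\]
By (b), $\sum_i(y_i-x_i)\le C\log n$. All the $E_i$ occur together with probability tending to one. Hence $|S^\circ|=O_P(\log n)$.

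\medskip
\emph{Step 2: a perturbed self-consistency equation.} For $F\in\mathcal F$ and $t\in[0,\infty]$, define a function $k_t(F)$ of the observation. On intervals it is $F(I\cap(0,t])/F(I)$, and on singletons it is $\one\{T\le t\}$. These functions form a Donsker class, and $\norm{k_t(F)-k_t(F_0)}\le C\norm\Delta$.

Differentiating the log-likelihood along $[1+\varepsilon\{\one_{(0,t]}-\widehat F(t)\}]\,d\widehat F$ gives $\widehat F(t)=\Pn k_t(\widehat F)$. By this equation and (a), $\widehat F\in\mathcal F$.

Now let $F=F^L$, and write $M_n(u)=M_n(\one_{[0,u]})$. The conditional probability of $\{U_i\le F(t)\}$ given $(S,U_S)$ equals $k_t(F)(I_i)$ for every $i\notin S^\circ$. By Step~1,
\[
\sup_t\big|\sqrt n\{\Pn k_t(F)-F(t)\}-M_n(F(t))\big|\le|S^\circ|/\sqrt n=o_P(1).
\]
The process $M_n(\cdot)$ is the difference of two processes. The first is the empirical process of $U$, which is a uniform empirical process by Proposition~\ref{prop:jac}(iii). The second, given $(S,U_S)$, is the centered empirical process of at most $n$ independent variables with densities bounded by $1/c$. Intervals of length $\varepsilon^2$ provide brackets of size $O(\varepsilon)$ for all these variables at once. The bracketing theorem for independent summands \citep[Theorem 2.11.9]{vw1996} therefore applies along every sequence of such arrays. It follows that $M_n(\cdot)$ is $O_P(1)$ and asymptotically equicontinuous on $[0,1]$.

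Let $\mathbb D$ be the Banach space of c\`adl\`ag functions on $[0,\infty]$ that vanish at $0$. Define on it
\[
\cD H(t)=\int_{(0,t]}\pi\,dH,\qquad\cK_FH(t)=\int H(I)\,k_t(F)(I)\,\mu(dI),\qquad\cI_F=\cD+\cK_F .
\]
The function $\pi$ is left-continuous and of bounded variation, so $\cD$ is defined and bounded through integration by parts. By \eqref{eq:car}, $F(t)-Pk_t(F)=\cI_F(F-F_0)(t)$. Thus, uniformly in $t$,
\begin{equation}\label{eq:sc}
\begin{split}
\sqrt n\,\cI_{\widehat F}(\widehat F-F_0)&=\Gn k(\widehat F),\\
\sqrt n\,\cI_{F^L}(F^L-F_0)&=\Gn k(F^L)-M_n\circ F^L+o_P(1).
\end{split}
\end{equation}
Both right-hand sides are $O_P(1)$.

\medskip
\emph{Step 3: consistency.} Let $F\in\mathcal F$ and $\norm{\cI_F\Delta}\le\delta$. Given $\varepsilon>0$, partition $(0,\infty]$ into $m$ intervals $B=(s,t]$ such that $0<F_0(B)\le\varepsilon$ and $\pi$ oscillates by at most $\varepsilon$ on each. Let $\pi_B$ be the $F_0$-average of $\pi$ over $B$. Then
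\[
\Big|F(B)-\pi_BF_0(B)-\int\frac{F_0(I)}{F(I)}F(I\cap B)\,\mu(dI)\Big|\le2\delta .
\]
If $\delta$ is small enough for this partition, it follows that $F(B)\ge\pi_0F_0(B)/2$. Multiply by $F_0(B)/F(B)$ and sum over $B$. An interval $I$ cuts at most two of the $B$, so $\sum_BF_0(B)F(I\cap B)/F(B)=F_0(I)+O(\varepsilon)$. We obtain
\[
\sum_B\pi_B\frac{F_0(B)^2}{F(B)}+\int\frac{F_0(I)^2}{F(I)}\,d\mu=1+O(\varepsilon+m\delta).
\]
By \eqref{eq:car}, we also have
\[
\sum_B\pi_BF_0(B)+\int F_0(I)\,d\mu=1,\qquad\sum_B\pi_BF(B)+\int F(I)\,d\mu=1+O(\varepsilon).
\]
Combining the three identities gives
\[
\sum_B\pi_B\frac{\Delta(B)^2}{F(B)}+\int\frac{\Delta(I)^2}{F(I)}\,d\mu=O(\varepsilon+m\delta).
\]
The Cauchy--Schwarz inequality and monotonicity now yield $\norm\Delta\le C(\varepsilon+m\delta)^{1/2}+\varepsilon$. In view of \eqref{eq:sc}, both $\widehat F$ and $F^L$ converge uniformly to $F_0$ in probability.

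\medskip
\emph{Step 4: inversion.} The operator $\cD$ has the bounded inverse $H\mapsto\int_{(0,\cdot]}\pi^{-1}dH$. The function $\cK_{F_0}H$ has $F_0$-density
\[
\varphi(t)=\int\one\{t\in I\}\frac{H(I)}{F_0(I)}\,d\mu,
\]
which is bounded by $C\norm H$. So $\cK_{F_0}$ is compact, by the Arzel\`a--Ascoli theorem. Put $\cI=\cI_{F_0}$. If $\cI H=0$, then $H$ has $F_0$-density $a=-\varphi/\pi$, and
\[
\int\pi a^2\,dF_0=-\int a\varphi\,dF_0=-\int\frac{H(I)^2}{F_0(I)}\,d\mu .
\]
This forces $H=0$. By the Fredholm alternative, $\cI$ has a bounded inverse. The inverse preserves continuity, since $\cI^{-1}H=\cD^{-1}(H-\cK_{F_0}\cI^{-1}H)$. Also, $\cI_F-\cI$ has operator norm at most $C\norm\Delta$ for $F\in\mathcal F$.

\medskip
\emph{Step 5: conclusion.} Steps 2--4 give, in $\mathbb D$,
\[
\sqrt n(\widehat F-F_0)=\cI^{-1}\Gn k(F_0)+o_P(1),\qquad
\sqrt n(F^L-\widehat F)=-\cI^{-1}(M_n\circ F_0)+o_P(1).
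\]
We have $k_t(F_0)=P(T\le t\mid I)$. So $\Gn k(F_0)$ converges weakly to a centered Gaussian process $\mathbb W$ with the covariance of these conditional probabilities. Its paths are continuous, because $P\{k_t(F_0)-k_s(F_0)\}^2\le|F_0(t)-F_0(s)|$.

Apply Lemma~\ref{lem:clt} to linear combinations of the functions $\one_{[0,F_0(t)]}$. It shows that the conditional finite-dimensional laws of $M_n\circ F_0$ converge to those of $\mathbb W$. With the equicontinuity from Step~2, this gives $M_n\circ F_0\fto\mathbb W$. Since $\mathbb W$ is symmetric, both limits hold with $\mathbb X=\cI^{-1}\mathbb W$.

Finally, let $t'$ be the first exact time after $t$, or $\infty$ if there is none. Then $F^L(t)\le F^U(t)\le F^L(t')$. Property (b) and the asymptotic equicontinuity of $\sqrt n(F^L-F_0)$ give $\sup_t\{F^L(t')-F^L(t)\}=o_P(n^{-1/2})$. \qed

\section{Proof of Theorem \ref{thm:shift}}\label{app:shift}

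No cell is watched, so the images of $\mu$ under $L$ and under $R$ both equal $G$ on $(0,\infty)$. If $H$ is bounded and $H(0)=H(\infty)=0$, then summing over the cells of a schedule gives
\begin{equation}\label{eq:G}
\int H(I)\,d\mu=0,\qquad K^{-2}\int H^2\,dG\le\int H(I)^2\,d\mu\le4\int H^2\,dG .
\end{equation}
Put $d(F)^2=\int\Delta^2\,dG$. For small $\varepsilon>0$, let $V_\varepsilon=\{0,\infty\}\cup\cA\cup[\sigma+\varepsilon,\tau-\varepsilon]$. Since $F$ is monotone, $f$ is bounded and $g$ is bounded below,
\begin{equation}\label{eq:unif}
\sup\nolimits_{V_\varepsilon}|\Delta|\to0\quad\text{as }d(F)\to0,\text{ uniformly over }F .
\end{equation}
The main step is to locate the jumps of $F^L$. Define the finite measure
\[
\nu(dI)=\one\{R\in[\sigma,\tau]\}\sqrt{f(R)/g(R)}\,\mu(dI).
\]

\begin{lemma}\label{lem:jumps}
Both $d(\widehat F)$ and $d(F^L)$ are $o_P(n^{-1/4})$. For every bounded measurable $k$,
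\[
\frac1{\sqrt n}\sum_{i\in S}k(I_i)\to\int k\,d\nu\quad\text{in probability}.
\]
\end{lemma}

The proof evaluates $\log Z_n$ up to an error $o_P(\sqrt n)$. The counting is the first-moment calculation for increasing subsequences, as in \citet{hammersley1972}; square-root functionals of the kind that results appear in \citet{deuschel1995}. Averaging $F$ with $F_0$ is a standard device \citep{vandegeer1993}.

\begin{proof}
\emph{Step 1: the likelihood.} Put $\Lambda_n=\prod_iF_0(I_i)$ and
\[
r_F(I)=\frac{F(I)+F_0(I)}{2F_0(I)}\in[1/2,1/\eta].
\]
Then $F(I)/F_0(I)\le r_F(I)^2$. The classes $\{r_F-1\}$ and $\{\log r_F\}$ are Donsker, and their members have $L_2(P)$ norm at most $Cd(F)$. On $[1/2,1/\eta]$, $\log r$ is at most $r-1$ minus a positive multiple of $(r-1)^2$. By \eqref{eq:G}, it follows that $P(r_F-1)=0$ and $2P\log r_F\le-c_1d(F)^2$ for some $c_1>0$. Thus
\begin{equation}\label{eq:lik}
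\log\prod_ir_F(I_i)^2\le-c_1nd(F)^2+2\sqrt n\,|\Gn\log r_F| .
\end{equation}
The last term is $O_P(\sqrt n)$ uniformly in $F$. It is $o_P(\sqrt n)$ uniformly on $\mathcal N=\{F:d(F)\le n^{-1/5}\}$. For $F=\widehat F$ the left side of \eqref{eq:lik} is nonnegative. This gives first $d(\widehat F)^2=O_P(n^{-1/2})$ and then $d(\widehat F)^2=o_P(n^{-1/2})$.

\medskip
\emph{Step 2: a lower bound for $Z_n$.} We show that
\begin{equation}\label{eq:lower}
\log(Z_n/\Lambda_n)\ge2\sqrt n\int_\sigma^\tau\sqrt{fg}\,dt-o_P(\sqrt n).
\end{equation}
Cut $[\sigma,\tau]$ into $\lceil n^{1/3}\rceil$ blocks $B_j$ of equal length. Put $w_i=1/F_0(I_i)$ and $W_j=\sum_{R_i\in B_j}w_i$. Then $EW_j=nG(B_j)$ and $\Var W_j\le nG(B_j)/\eta$. Chebyshev's inequality and a union bound give $\max_j|W_j/(nG(B_j))-1|=o_P(1)$. Let $m_j=\lfloor\{W_jF_0(B_j)\}^{1/2}\rfloor$. With probability tending to one, every $m_j$ is of order $n^{1/6}$ and every point of $\cA$ is an observed right endpoint. The right endpoints in $[\sigma,\tau]$ are almost surely distinct.

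We integrate \eqref{eq:density} over the pairs $(s,u_s)$ built as follows.
\begin{itemize}
\item For each $t\in\cA$, include one fixed index with $R_i=t$, and give it a height in $(F_0(t)-1/n,F_0(t))$.
\item Include the index $i_0$ with the smallest right endpoint in $[\sigma,\tau]$, and give it a height in $(F_0(\sigma)-1/n,F_0(\sigma))$.
\item For each $j$, include any $m_j$ further indices with $R_i\in B_j$. Give them increasing heights in the image of $B_j$ under $F_0$.
\end{itemize}
For large $n$ these pairs are admissible, and $|s|=O_P(\sqrt n)$. Let $F$ be the corresponding step function. Let $\widetilde F$ equal $F$, except that $\widetilde F=F(R_{i_0})$ on $[\sigma,R_{i_0})$. Then $F(I_i)\ge\widetilde F(I_i)$ for all $i$, and $|\widetilde F-F_0|\le Cn^{-1/3}$ on the support of $G$. By Step~1, uniformly over these pairs,
\[
\sum_i\log\frac{\widetilde F(I_i)}{F_0(I_i)}\ge2\sqrt n\,\Gn(r_{\widetilde F}-1)-Cn^{1/3}=-o_P(\sqrt n).
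\]
Also $1/\widetilde F(I_i)\ge w_i(1-Cn^{-1/3})$. Hence $\prod_{i\notin s}F(I_i)\ge\Lambda_ne^{-o_P(\sqrt n)}\prod_{i\in s}w_i$.

The fixed indices contribute at least $n^{-|\cA|-1}$ to the integral of $\prod_{i\in s}w_i$. Since $w_i\le1/\eta$, block $j$ contributes at least
\[
\frac{\{W_j-(m_j+1)/\eta\}^{m_j}}{m_j!}\cdot\frac{F_0(B_j)^{m_j}}{m_j!}
\ge\exp\big[2\{W_jF_0(B_j)\}^{1/2}-C\log n\big],
\]
by Stirling's formula and $m_j^2/W_j\to0$. The Cauchy--Schwarz inequality gives $\{G(B_j)F_0(B_j)\}^{1/2}\ge\int_{B_j}\sqrt{fg}\,dt$. Multiplying over the blocks proves \eqref{eq:lower}.

\medskip
\emph{Step 3: splitting the likelihood.} The Jacobian is unbounded, but it is cancelled by the likelihood factors with $i\in s$. For every admissible pair,
\begin{equation}\label{eq:split}
\prod_{i\notin s}F(I_i)\le\Lambda_n\prod_{i=1}^nr_F(I_i)^2\prod_{i\in s}\frac{w_i}{r_F(I_i)^2},\qquad r_F^{-2}\le4 .
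\end{equation}
We use the following count. Take a group of indices with nonnegative weights of total $W$, and suppose their heights must increase and lie in an interval of length $x$. Summing the product of the weights over all subsets and integrating over the heights gives at most
\begin{equation}\label{eq:count}
\sum_{m\ge0}\frac{(Wx)^m}{(m!)^2}\le e^{2\sqrt{Wx}} .
\end{equation}
Apply this to all indices, with $W=4n/\eta$ and $x=1$. With \eqref{eq:lik} and \eqref{eq:lower}, we get
\[
P^*(F^L\notin\mathcal N)\le\exp\{-c_1n^{3/5}+O_P(\sqrt n)\}=o_P(1).
\]

\medskip
\emph{Step 4: a sharp upper bound.} For bounded $k$, put
\[
\Gamma_n(k)=\frac1{\sqrt n}\log E^*\Big[\one\{F^L\in\mathcal N\}\exp\Big\{\sum_{i\in S}k(I_i)+c_1nd(F^L)^2\Big\}\Big].
\]
We claim that
\begin{equation}\label{eq:upper}
\Gamma_n(k)\le\int(e^k-1)\,d\nu+o_P(1).
\end{equation}
Fix $\varepsilon>0$, and fix a partition of $(\sigma+\varepsilon,\tau-\varepsilon]$ into intervals $B_j$ that do not depend on $n$. Put $\chi(I)=1$ if $L\in V_\varepsilon$, and $\chi(I)=4$ otherwise. By \eqref{eq:lik}, \eqref{eq:split} and \eqref{eq:density}, it suffices to bound the integral over $\mathcal N$ of $\prod_{i\in s}e^{k(I_i)}w_ir_F(I_i)^{-2}$. We split the indices into three kinds of groups.

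First consider indices with $R_i\in B_j$. On $\mathcal N$, \eqref{eq:unif} shows that $r_F^{-2}\le\{1+o(1)\}\chi$. It also shows that their heights lie in a fixed interval of length $F_0(B_j)+o(1)$. By the law of large numbers, their weights $e^{k}\chi w_i$ sum to $n\int_{\{R\in B_j\}}\chi e^k\,d\mu+o_P(n)$.

Next consider indices with $R_i$ in the rest of $[\sigma,\tau]$. Their total weight is at most $Cn\varepsilon$ with probability tending to one. By \eqref{eq:count} with $x=1$, they contribute at most $\exp(C\sqrt{n\varepsilon})$.

Finally, each point of $\cA$ carries at most one jump. These points contribute at most $(Cn)^{|\cA|}$.

Applying \eqref{eq:count} to each $B_j$ and dividing by \eqref{eq:lower}, we obtain
\[
\Gamma_n(k)\le2\sum_j\Big\{F_0(B_j)\int_{\{R\in B_j\}}\chi e^k\,d\mu\Big\}^{1/2}-2\int_\sigma^\tau\sqrt{fg}\,dt+C\sqrt\varepsilon+o_P(1).
\]
Since $\mu\{L\notin V_\varepsilon\}\le C\varepsilon$, the Cauchy--Schwarz inequality shows that replacing $\chi$ by $1$ costs only another $C\sqrt\varepsilon$. Let $g_k$ be the density on $[\sigma,\tau]$ of the image of $e^k\mu$ under $R$. As the partition is refined, the block averages of $f$ and $g_k$ converge in $L_1$, so the sum tends to $\int_{\sigma+\varepsilon}^{\tau-\varepsilon}\sqrt{fg_k}\,dt$. Now let $\varepsilon\to0$ and use concavity of the square root:
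\[
2\int_\sigma^\tau\big(\sqrt{fg_k}-\sqrt{fg}\big)\,dt\le\int_\sigma^\tau\sqrt{f/g}\,(g_k-g)\,dt=\int(e^k-1)\,d\nu .
\]
This proves \eqref{eq:upper}.

\medskip
\emph{Step 5: conclusion.} Markov's inequality and \eqref{eq:upper} with $k=0$ give, for each $\delta>0$,
\[
P^*\{F^L\in\mathcal N,\ d(F^L)^2>\delta n^{-1/2}\}\le\exp\{-c_1\delta\sqrt n+o_P(\sqrt n)\}.
\]
So $d(F^L)=o_P(n^{-1/4})$. For general $k$ and $0<\lambda\le1$, apply \eqref{eq:upper} to $\pm\lambda k$. This gives
\[
P^*\Big\{F^L\in\mathcal N,\ \Big|\frac1{\sqrt n}\sum_{i\in S}k(I_i)-\int k\,d\nu\Big|>\delta\Big\}\le2\exp\big[-\sqrt n\{\lambda\delta-C\lambda^2-o_P(1)\}\big].
\]
Choosing $\lambda$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
By \eqref{eq:ell}, the class $\{\ell_F\}$ is Donsker and
\[
|\ell_F-\ell_0|\le\norm{A''}\,\{|\Delta(L)|+|\Delta(R)|\}.
\]
By \eqref{eq:G} with $H=A\circ F$, we have $\int F(I)\ell_F\,d\mu=0$. Therefore
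\[
P\ell_F=-\int\Delta(I)\ell_F(I)\,d\mu=-\psi(F)+O\big(d(F)^2\big).
\]
Lemma~\ref{lem:jumps} now shows that, for both $F=\widehat F$ and $F=F^L$,
\begin{equation}\label{eq:expand}
\sqrt n\,\Pn\ell_F=\Gn\ell_0-\sqrt n\,\psi(F)+o_P(1).
\end{equation}
For small $|\varepsilon|$, $\widehat F+\varepsilon A\circ\widehat F$ is a distribution function. Its likelihood ratio against $\widehat F$ is $\prod_i\{1+\varepsilon\ell_{\widehat F}(I_i)\}$. So $\Pn\ell_{\widehat F}=0$, and \eqref{eq:expand} gives the claim about the NPMLE.

Now let $F=F^L$. By Proposition~\ref{prop:jac}(ii), $M_n(A')=\sqrt n\,\Pn\ell_F+B_n$, with $B_n$ as in \eqref{eq:Bn}. Together with \eqref{eq:expand}, this yields
\[
\sqrt n\{\psi(F^L)-\psi(\widehat F)\}=B_n-M_n(A')+o_P(1).
\]
Replacing $F$ by $F_0$ in $B_n$ changes it by at most
\[
C\frac{|S|}{\sqrt n}\sup\nolimits_{V_\varepsilon}|\Delta|+\frac C{\sqrt n}\#\{i\in S:\ L_i\notin V_\varepsilon\text{ or }R_i\notin V_\varepsilon\}.
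\]
By \eqref{eq:unif} and Lemma~\ref{lem:jumps}, this is at most $C\varepsilon+o_P(1)$. Since $\varepsilon$ is arbitrary, Lemma~\ref{lem:jumps} with $k(I)=A'(F_0(R))-\ell_0(I)$ gives $B_n\to b_L$ in probability.

The hypotheses of Lemma~\ref{lem:clt} hold. Indeed $|S|=O_P(\sqrt n)$, and by \eqref{eq:unif} the average of $|\Delta(L_i)|+|\Delta(R_i)|$ is at most $C\varepsilon+o_P(1)$ for every $\varepsilon$. Since $E[A'(F_0(T))\mid I]=\ell_0(I)$, we get $M_n(A')\fto N(0,v^2)$. This proves the claim for $F^L$.

For $F^U$, apply the maps $t\mapsto1/t$ and $u\mapsto1-u$. They reverse the order $\prec$, preserve the assumptions, and exchange the two bounds at all visit times. Replace $A(u)$ by $-A(1-u)$. Then $\ell_0$, $\psi$ and the ratio $f/g$ are unchanged, while $L$ and $R$ exchange roles. So $b_L$ becomes $b_U$.

If all visits lie in $\cA$, the same proof applies with $[\sigma,\tau]$, its blocks and the index $i_0$ omitted. In that case $\nu=0$, and both shifts vanish.
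\end{proof}

\end{document}
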